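\documentclass[12pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ged}{\mathrm{gED}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
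\DeclareMathOperator{\tr}{tr}

\title[Polynomiality of the Euclidean distance degree]{On the Polynomiality of the Euclidean Distance Degree of Shallow Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graziani proved that the generic Euclidean distance degree of a shallow polynomial neural network is eventually a polynomial in the output dimension, and that it is a polynomial in the output dimension and the activation degree jointly once the latter is at least the width. We give a short proof of both theorems, with the same thresholds, degrees and leading coefficient.

We compute the invariant as the degree of a single projective variety, which is cut out by quadrics in a projective bundle away from a negligible locus. We then compare consecutive activation degrees by differentiating polynomials. The proof uses linear algebra and the basic rules for Chern classes. It needs no resolution of singularities, Hilbert scheme or Riemann--Roch theorem.
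\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functions computed by a polynomial neural network fill a dense subset of an algebraic variety, the neurovariety of the network \cite{KTB19,KLW24}. Fitting the network to a target is a nearest-point problem on this variety. For a general target and a general scalar product, the number of complex critical points of the problem is the generic Euclidean distance degree $\ged$, which equals the sum of the polar degrees \cite{DHOST}.

Formulas for $\ged$ were found for a family of quadratic networks in \cite{KLW24} and for varieties of rank-one tensors in \cite{KMQS25}, and \cite{Gra25} treats the growth with the input dimension for two quadratic neurons and scalar output. In \cite{Gra26} Graziani established two polynomiality theorems for all shallow networks. The purpose of this paper is to simplify their proof, which is the only one known to us.

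Let $X_{k,r}^{n,m}$ be the neurovariety with input dimension $n$, output dimension $m$, width $k$ and activation degree $r$. It is swept out by linear spaces indexed by the variety $\Sigma_{k,r}$ of spans of $k$ powers $\ell_1^r,\dots,\ell_k^r$ of linear forms. There are two things to do. One must express $\ged$ through characteristic classes attached to $\Sigma_{k,r}$, and one must understand how these classes change with $r$.

\subsection*{Main results}
Put $b=\dim\Sigma_{k,r}$ and assume $k<\binom{n+r-1}{r}$. Theorem \ref{thm:m} says that there is a polynomial $P$ of degree exactly $b$, with leading coefficient $4^b\deg(\Sigma_{k,r})/b!$, such that
\[
\ged\big(X_{k,r}^{n,m}\big)=P(m)\qquad\text{for all } m\ge k+b,
\]
and in particular for all $m\ge kn$. We prove it for an arbitrary irreducible subvariety of a Grassmannian in place of $\Sigma_{k,r}$. Theorem \ref{thm:mr} says that for $r\ge k$ and $m\ge kn$ the same number is a polynomial in $(m,r)$, of degree $b=k(n-1)$ in each variable. These are \cite[Theorems 5.4, 7.1 and 6.5]{Gra26}. The only addition is the coefficient of $m^br^b$, which shows that the degree bound in $r$ given there is attained.

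The proof in \cite{Gra26} desingularises the Nash blow-up of $\Sigma_{k,r}$ and builds a model of the conormal variety in a product of two projective bundles. It shows that this model is Cohen--Macaulay and integral, and then adds up the polar degrees by a binomial computation. For the dependence on $r$, it identifies $\Sigma_{k,r}$ with a component of a Hilbert scheme, using Gotzmann's regularity theorem, and applies Riemann--Roch for singular schemes to the universal family. We replace these steps by two observations.

The first is that the polar degrees need not be separated. Their sum is the degree of the conormal cone, if point and covector are scaled together. For this grading the conormal equations are $b$ quadrics on one projective bundle, and a top Chern class gives the degree at once. The locus where the equations degenerate is too small to carry a cycle of the relevant dimension, so we discard it without studying it. No smooth base is needed.

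The second is that taking first derivatives is an isomorphism $\Sigma_{k,r+1}\to\Sigma_{k,r}$ for $r\ge k$. Applied to flags of spans, it shows that the Chern roots of the tautological bundle are affine-linear functions of $r$.

From \cite{Gra26} we keep the use of $\Sigma_{k,r}$ and of its Nash blow-up, the conormal equations, and the codimension count behind the threshold $k+b$. Our formula \eqref{eq:main} is a compact form of formula (5.6) there. Other ingredients also have precedents. Lemma \ref{lem:cone} is a case of the classical relation between degree and multidegrees, a theory that goes back to van der Waerden (see \cite{TV}), and the affine conormal cone is used in \cite[Section 5]{DHOST}. Proposition \ref{prop:iso} is an elementary instance of the persistence phenomenon of Macaulay and Gotzmann \cite{Got78}. The flags in Lemma \ref{lem:roots} imitate the filtration of tautological bundles on nested Hilbert schemes \cite{Leh99,Ran04}. All of these statements are proved below, and no result of \cite{Gra26} is assumed.

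\subsection*{Content of the paper}
Section \ref{sec:neuro} introduces the varieties and their conormal spaces. Section \ref{sec:ged} lists the facts we use from intersection theory and writes $\ged$ as a degree. Sections \ref{sec:m} and \ref{sec:mr} prove the two theorems. Appendix \ref{app:example} evaluates the formula for $n=2$ and compares it with known values.

\section{Neurovarieties}\label{sec:neuro}

We work over $\CC$. Varieties are reduced and irreducible, $\PP$ denotes spaces of lines, and $\widehat X$ is the affine cone over $X$.

Let $V$ and $W$ be vector spaces of dimensions $n\ge2$ and $m$, let $k,r\ge1$, and put $S_r=\Sym^r(V^\vee)$. A shallow network of width $k$ and activation degree $r$ computes the maps $v\mapsto\sum_{i=1}^k\ell_i(v)^rw_i$, with $\ell_i\in V^\vee$ and $w_i\in W$. Its neurovariety
\[
X_{k,r}^{n,m}\subseteq\PP(W\otimes S_r)
\]
is the closure of the set of classes of nonzero tensors $\sum_iw_i\otimes\ell_i^r$. Real parameters give the same closure. We assume $k<\dim S_r$. Since $r$-th powers span $S_r$, a general $k$-tuple of them is linearly independent. We let $\Sigma_{k,r}\subseteq\Gr_k(S_r)$ be the closure of the set of spans $\langle\ell_1^r,\dots,\ell_k^r\rangle$ of independent tuples. It is a variety of dimension at most $k(n-1)$.

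More generally, let $S$ be a vector space of dimension $N>k$ and let $\Sigma\subseteq\Gr_k(S)$ be a closed subvariety of dimension $b$, with tautological subbundle $\cU$. Set
\[
\cM=W\otimes S,\qquad X_{\Sigma,m}=\bigcup_{L\in\Sigma}\PP(W\otimes L)\subseteq\PP(\cM).
\]
This is a projective variety, because it is the image of $\PP_\Sigma(W\otimes\cU)$. For $\Sigma=\Sigma_{k,r}$ it equals $X_{k,r}^{n,m}$, since the tensors $\sum_i w_i\otimes\ell_i^r$ with independent powers are dense in both.

We regard $T\in\cM$ as a linear map $W^\vee\to S$ and $Y\in\cM^\vee$ as a linear map $S\to W^\vee$, with pairing $\tr(YT)$. Likewise $\Hom(S/L,L)$ is dual, by the trace, to the tangent space $\Hom(L,S/L)$ of $\Gr_k(S)$ at $L$. The following lemma corresponds to \cite[Lemma 4.2]{Gra26}.

\begin{lem}\label{lem:conormal}
Let $m\ge k$ and $X=X_{\Sigma,m}$. The maps $T\in\cM$ of rank $k$ whose image $L$ lies in $\Sigma_\reg$ form a smooth dense open subset $\widehat X^\circ$ of $\widehat X$, of dimension $km+b$. A covector $Y$ is conormal to $\widehat X$ at such a $T$ if and only if $Y(L)=0$ and the covector $TY\in\Hom(S/L,L)$ vanishes on $T_L\Sigma$.
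\end{lem}

\begin{proof}
On $\widehat X$ the rank is at most $k$. On the open subset where it equals $k$, the map $T\mapsto(\im T,T)$ is an isomorphism onto a dense open subset of the total space of $W\otimes\cU$. This gives the first claim.

Write $T=\sum_aw_a\otimes e_a$ in a local frame $e_1,\dots,e_k$ of $\cU$ and differentiate. The tangent vectors at $T$ are the sums $\sum_a\dot w_a\otimes e_a+\sum_aw_a\otimes\dot e_a$, where the $\dot w_a$ are arbitrary and $\dot e_a\equiv\xi(e_a)$ modulo $L$ for some $\xi\in T_L\Sigma$. The covector $Y$ kills all vectors of the form $\sum_a\dot w_a\otimes e_a$ exactly when $Y(L)=0$. In that case its value on the second sum is $\tr(Y\xi T)=\tr(\xi\, TY)$.
\end{proof}

\section{The generic ED-degree}\label{sec:ged}

Besides the Whitney and projection formulas, we use three facts from \cite{Ful}. None of them requires smoothness. Let $\cG$ be a vector bundle of rank $g$ on a variety $B$.
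\begin{enumerate}
\item[(F1)] If $p:\PP(\cG)\to B$ is the projection and $h=c_1(\cO(1))$, then $p_*(h^{g-1+j}\cap p^*\alpha)=s_j(\cG)\cap\alpha$ for $j\ge0$ and every cycle class $\alpha$, where $s(\cG)=c(\cG)^{-1}$ \cite[\S\S3.1--3.2]{Ful}.
\item[(F2)] The zero scheme of a regular section of $\cG$ has class $c_g(\cG)\cap[B]$. For a line bundle $\cL$ one has $c_g(\cG\otimes\cL)=\sum_ic_i(\cG)c_1(\cL)^{g-i}$ \cite[Examples 3.2.16 and 3.2.2]{Ful}.
\item[(F3)] For $U\subseteq B$ open, the sequence $A_d(B\setminus U)\to A_d(B)\to A_d(U)$ is exact \cite[Proposition 1.8]{Ful}. Hence restriction to $U$ is injective on $A_d(B)$ if $\dim(B\setminus U)<d$.
\end{enumerate}

Let $\cM$ be any vector space of dimension $D$ and let $X\subsetneq\PP(\cM)$ be a closed subvariety. Consider the pairs $(T,Y)$ of nonzero vectors such that $T$ is a smooth point of $\widehat X$ and $Y\in\cM^\vee$ is conormal to $\widehat X$ at $T$. The closure of the set of points $([T],[Y])$ is the conormal variety $\cN_X\subseteq\PP(\cM)\times\PP(\cM^\vee)$, of dimension $D-2$. If $x,y$ are the two hyperplane classes, the polar degrees and the generic ED-degree of $X$ are defined by
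\[
\delta_i(X)=\int_{\cN_X}x^iy^{D-2-i},\qquad\ged(X)=\sum_{i=0}^{D-2}\delta_i(X).
\]
For the interpretation as a number of critical points, which we shall not need, see \cite[Theorem 5.4]{DHOST}.

The same pairs also give points $[T:Y]$ of a single projective space. Let
\[
\cC_X\subseteq\PP(\cM\oplus\cM^\vee)
\]
be the closure of the set of these points. It is a variety of dimension $D-1$.

\begin{lem}\label{lem:cone}
We have $\ged(X)=\deg\cC_X$.
\end{lem}

\begin{proof}
On $\cN_X$, the bundle $\cG=\cO(-1,0)\oplus\cO(0,-1)$ is a subbundle of the trivial bundle with fibre $\cM\oplus\cM^\vee$. The induced morphism $\PP(\cG)\to\cC_X$ is birational, because a general $[T:Y]$ determines $([T],[Y])$. By (F1),
\[
\deg\cC_X=\int_{\cN_X}s_{D-2}(\cG)=\int_{\cN_X}\frac1{(1-x)(1-y)}=\sum_i\delta_i(X).\qedhere
\]
\end{proof}

\section{Stable polynomiality in \texorpdfstring{$m$}{m}}\label{sec:m}

\subsection{An integral on the Nash blow-up}
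Let $\Sigma\subseteq\Gr_k(S)$ be as in Section \ref{sec:neuro}, and let $\nu:B\to\Sigma$ be its Nash blow-up. Thus $B$ is the closure of $\Sigma_\reg$ in the Grassmannian of rank $b$ locally free quotients of the cotangent sheaf $\Omega_\Sigma$; see \cite[Example 4.2.9]{Ful}. It is a projective variety, $\nu$ is an isomorphism over $\Sigma_\reg$, and there is a tautological surjection $\nu^*\Omega_\Sigma\to\Omega$ onto a vector bundle of rank $b$. The variety $B$ and the class
\[
\omega=\sum_{i=0}^b2^{b-i}c_i(\Omega)
\]
depend only on the abstract variety $\Sigma$, and not on its embedding.

Put $\cE=\nu^*\cU$ and $\cQ=(S\otimes\cO_B)/\cE$. Restricting covectors from the Grassmannian to $\Sigma$ gives a surjection of vector bundles
\[
\kappa:\Hom(\cQ,\cE)\longrightarrow\nu^*\Omega_\Sigma\longrightarrow\Omega .
\]

\begin{prop}\label{prop:formula}
If $m\ge k+b$, then
\begin{equation}\label{eq:main}
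\ged(X_{\Sigma,m})=\int_B\omega\cdot\left(\frac{c(\cE^\vee)}{c(\cE)}\right)^{m}.
\end{equation}
\end{prop}

\begin{proof}
Write $X=X_{\Sigma,m}$ and $D=\dim\cM=mN$. Since $m>b$ and $N>k$, we have $km+b<D$, so $X\ne\PP(\cM)$ by Lemma \ref{lem:conormal}. Consider the rank $D$ subbundle
\[
\cF=\Hom(W^\vee,\cE)\oplus\Hom(\cQ,W^\vee)\subseteq(\cM\oplus\cM^\vee)\otimes\cO_B .
\]
The variety $\cP=\PP(\cF)$ has dimension $D-1+b$. It comes with a morphism $\Phi:\cP\to\PP(\cM\oplus\cM^\vee)$, which pulls the hyperplane class back to $h=c_1(\cO_\cP(1))$. The quadratic map $(T,Y)\mapsto\kappa(TY)$ defines a section $\sigma$ of $\Omega\otimes\cO_\cP(2)$. Let $\cP^\circ\subseteq\cP$ be the open subset where $T$ has rank $k$, and let $Z\subseteq\cP^\circ$ be the zero scheme of $\sigma|_{\cP^\circ}$.

The projection $[T:Y]\mapsto[T]$ makes $\cP^\circ$ a vector bundle, with fibre coordinate $Y$, over an open subset of $\PP(\Hom(W^\vee,\cE))$. On each fibre $\sigma$ is linear in $Y$. It is also surjective: $Y\mapsto TY$ is onto $\Hom(\cQ,\cE)$ because $T$ is onto $\cE$, and $\kappa$ is onto $\Omega$. Hence $Z$ is a subbundle of corank $b$, and locally the components of $\sigma$ are $b$ of the fibre coordinates. So $Z$ is a variety of dimension $D-1$, and $\sigma|_{\cP^\circ}$ is a regular section.

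The $k\times m$ matrices of rank less than $k$ have codimension $m-k+1>b$. Therefore $\dim(\cP\setminus\cP^\circ)<D-1$. The identity
\[
\big[\overline Z\big]=c_b\big(\Omega\otimes\cO_\cP(2)\big)\cap[\cP]
\]
holds on $\cP^\circ$ by (F2), and hence on $\cP$ by (F3).

By Lemma \ref{lem:conormal}, $\Phi$ identifies the dense open subset of $Z$ lying over $\Sigma_\reg$ with the dense open subset of $\cC_X$ where $T\in\widehat X^\circ$. The inverse recovers the point of $B$ as $\nu^{-1}(\im T)$. Thus $\Phi_*[\overline Z]=[\cC_X]$, and Lemma \ref{lem:cone}, (F2) and (F1) give
\[
\ged(X)=\int_\cP h^{D-1}\sum_{i=0}^bc_i(\Omega)(2h)^{b-i}=\int_B\omega\cdot s(\cF).
\]
Finally $\cF\simeq(\cE\oplus\cQ^\vee)^{\oplus m}$ and $c(\cQ^\vee)c(\cE^\vee)=1$, so $s(\cF)=(c(\cE^\vee)/c(\cE))^m$.
\end{proof}

\subsection{The polynomial \texorpdfstring{$P_\Sigma$}{P}}

\begin{thm}\label{thm:m}
Let $1\le k<\dim S$ and let $\Sigma\subseteq\Gr_k(S)$ be a closed subvariety of dimension $b$. Then $X_{\Sigma,m}$ has dimension $km+b-1$ for $m\ge k$, and there is $P_\Sigma\in\QQ[t]$ such that
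\[
\ged(X_{\Sigma,m})=P_\Sigma(m)\qquad\text{for all }m\ge k+b .
\]
The polynomial $P_\Sigma$ has degree $b$ and leading coefficient $4^b\deg(\Sigma)/b!$, where $\deg(\Sigma)$ is the Pl\"ucker degree. In particular this holds for $X_{k,r}^{n,m}$, with $\Sigma=\Sigma_{k,r}$, whenever $k<\binom{n+r-1}r$.
\end{thm}

\begin{proof}
The dimension is given by Lemma \ref{lem:conormal}. Write $c(\cE^\vee)/c(\cE)=1+\theta$, so that $\theta$ is $2c_1(\cE^\vee)$ plus terms of higher codimension. Since $\dim B=b$, formula \eqref{eq:main} becomes
\begin{equation}\label{eq:binomial}
\ged(X_{\Sigma,m})=\sum_{i=0}^b\binom mi\int_B\omega\,\theta^i ,
\end{equation}
and the integrals do not depend on $m$. As $c_1(\cE^\vee)$ is the pullback of the Pl\"ucker class under the birational map $\nu$, the last integral is
\[
\int_B\omega\,\theta^b=2^b\int_B\big(2c_1(\cE^\vee)\big)^b=4^b\deg(\Sigma)>0.\qedhere
\]
\end{proof}

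\section{Joint polynomiality in \texorpdfstring{$m$ and $r$}{m and r}}\label{sec:mr}

Throughout this section $r\ge k$, so that $\dim S_r\ge r+1>k$. We write $\partial_v$ for the derivative in the direction $v\in V$.

\subsection{Differentiating spans of powers}
The $r$-th powers of at most $r+1$ pairwise non-proportional linear forms are linearly independent. Indeed, fix $i$, and for each $j\ne i$ choose $v_j$ with $\ell_j(v_j)=0\ne\ell_i(v_j)$. Then $\prod_{j\ne i}\partial_{v_j}$ kills every $\ell_j^r$ with $j\neq i$, but does not kill $\ell_i^r$.

Applying this to $k$ and to $k+1$ forms, we see that $k$ distinct points $[\ell_i]$ give a $k$-dimensional span $\langle\ell_1^r,\dots,\ell_k^r\rangle$, and that the span determines the points up to order. Hence the rational map
\begin{equation}\label{eq:span}
\PP(V^\vee)^k\dashrightarrow\Sigma_{k,r},\qquad([\ell_1],\dots,[\ell_k])\longmapsto\langle\ell_1^r,\dots,\ell_k^r\rangle
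\end{equation}
has degree $k!$, and $b=\dim\Sigma_{k,r}=k(n-1)$.

\begin{lem}\label{lem:injective}
For every $L\in\Sigma_{k,r}$ there is $v\in V$ such that $\partial_v$ is injective on $L$.
\end{lem}

\begin{proof}
For all $v,w\in V$, the operator
\[
\Delta=\prod_{i=1}^k\big(\ell_i(v)\,\partial_w-\ell_i(w)\,\partial_v\big)
\]
kills $\ell_1^r,\dots,\ell_k^r$. The condition $\Delta L=0$ is closed in $([\ell_1],\dots,[\ell_k],L)$, so it holds on the closure of the graph of \eqref{eq:span}. This closure maps onto $\Sigma_{k,r}$. Choose a point of it over the given $L$, and choose $v$ with $\ell_i(v)\ne0$ for all $i$.

If $f\in L$ and $\partial_vf=0$, then $0=\Delta f=\ell_1(v)\cdots\ell_k(v)\,\partial_w^kf$ for every $w$. Since $r\ge k$, we get $r!\,f(w)=\partial_w^rf=0$ for every $w$, so $f=0$.
\end{proof}

For a space of forms $L$, let $\partial L$ be the span of all $\partial_wf$ with $f\in L$ and $w\in V$.

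\begin{prop}\label{prop:iso}
The map $L\mapsto\partial L$ is an isomorphism $\Sigma_{k,r+1}\to\Sigma_{k,r}$. For distinct points $[\ell_i]$, it sends $\langle\ell_1^{r+1},\dots,\ell_k^{r+1}\rangle$ to $\langle\ell_1^r,\dots,\ell_k^r\rangle$.
\end{prop}

\begin{proof}
On $\Sigma_{k,r+1}$, the space $\partial L$ is the image of a map of vector bundles $V\otimes\cU\to S_r\otimes\cO$. For $L=\langle\ell_i^{r+1}\rangle$ it equals $\langle\ell_i^r\rangle$, so $\dim\partial L\le k$ everywhere by semicontinuity. Lemma \ref{lem:injective} gives $\dim\partial L\ge k$.

For $L\in\Sigma_{k,r}$ put
\[
L^+=\{f\in S_{r+1}\mid\partial_wf\in L\text{ for all }w\in V\}.
\]
This is the kernel of a map of vector bundles, with fibres $S_{r+1}\to V^\vee\otimes(S_r/L)$. For $L=\langle\ell_i^r\rangle$ it contains $\langle\ell_i^{r+1}\rangle$, so $\dim L^+\ge k$ everywhere by semicontinuity. Take $v$ as in Lemma \ref{lem:injective}. If $f\in L^+$ and $\partial_vf=0$, then each $\partial_wf$ lies in $L$ and is killed by $\partial_v$. So each $\partial_wf$ vanishes, and $f=0$. Thus $\partial_v$ embeds $L^+$ in $L$, and $\dim L^+\le k$.

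Both bundle maps therefore have constant rank on a reduced base, so $L\mapsto\partial L$ and $L\mapsto L^+$ are morphisms to Grassmannians. They exchange $\langle\ell_i^{r+1}\rangle$ and $\langle\ell_i^r\rangle$. These spans are dense, so the two morphisms are mutually inverse isomorphisms between $\Sigma_{k,r+1}$ and $\Sigma_{k,r}$.
\end{proof}

\subsection{The polynomial \texorpdfstring{$Q_{n,k}$}{Q}}
We use Proposition \ref{prop:iso} to identify all the varieties $\Sigma_{k,r}$ with $\Sigma_{k,k}$. They then share the same Nash blow-up $B$ and the same class $\omega$. In \eqref{eq:main} only the tautological bundle depends on $r$, and we denote it by $\cE_r$.

Let $B'$ be the closure of the graph of the rational map
\[
\PP(V^\vee)^k\dashrightarrow\Sigma_{1,k}\times\dots\times\Sigma_{k-1,k}\times B
\]
whose $j$-th component is $\langle\ell_1^k,\dots,\ell_j^k\rangle$, the last one being lifted to $B$. The projection $B'\to\PP(V^\vee)^k$ is birational, and the projection $\pi:B'\to B$ has degree $k!$. Let $h_j$ be the pullback to $B'$ of the hyperplane class of the $j$-th factor $\PP(V^\vee)$.

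\begin{lem}\label{lem:roots}
There are first Chern classes $a_1,\dots,a_k$ of line bundles on $B'$ such that, for every $r\ge k$, the bundle $\pi^*\cE_r^\vee$ has Chern roots $a_1+rh_1,\dots,a_k+rh_k$.
\end{lem}

\begin{proof}
For $1\le j\le k$, Proposition \ref{prop:iso} with $j$ in place of $k$ gives morphisms $B'\to\Sigma_{j,k}\simeq\Sigma_{j,r}$. They define subbundles $\cE_{j,r}\subseteq S_r\otimes\cO_{B'}$ with general fibre $\langle\ell_1^r,\dots,\ell_j^r\rangle$, and by construction $\partial\cE_{j,r+1}=\cE_{j,r}$ on every fibre. Inclusion is a closed condition, so these subbundles form a flag
\[
0=\cE_{0,r}\subset\cE_{1,r}\subset\dots\subset\cE_{k,r}=\pi^*\cE_r .
\]
Put $\cL_{j,r}=\cE_{j,r}/\cE_{j-1,r}$. Differentiation induces a map
\[
\cL_{j,r+1}\longrightarrow V^\vee\otimes\cL_{j,r},
\]
which vanishes nowhere because $\partial\cE_{j,r+1}=\cE_{j,r}$ is not contained in $\cE_{j-1,r}$ on any fibre. It makes $\cL_{j,r+1}\otimes\cL_{j,r}^\vee$ a line subbundle of $V^\vee\otimes\cO_{B'}$. Since $\partial_w\ell_j^{r+1}=(r+1)\ell_j(w)\ell_j^r$, the general fibre of this subbundle is $\langle\ell_j\rangle$. So it is the pullback of $\cO(-1)$ from the $j$-th factor, and
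\[
c_1(\cL_{j,r+1}^\vee)=c_1(\cL_{j,r}^\vee)+h_j .
\]
The lemma follows with $a_j=c_1(\cL_{j,k}^\vee)-kh_j$.
\end{proof}

\begin{thm}\label{thm:mr}
Fix $n\ge2$ and $k\ge1$, and put $b=k(n-1)$. There is $Q_{n,k}\in\QQ[m,r]$, of degree $b$ in each variable, such that
\[
\ged\big(X_{k,r}^{n,m}\big)=Q_{n,k}(m,r)\qquad\text{for all }r\ge k,\ m\ge kn .
\]
The coefficient of $m^br^b$ is $4^b/\big(k!\,((n-1)!)^k\big)$.
\end{thm}

\begin{proof}
Here $k+b=kn$, so \eqref{eq:binomial} applies. Pulling it back to $B'$ and using Lemma \ref{lem:roots}, we obtain
\[
\ged\big(X_{k,r}^{n,m}\big)=\frac1{k!}\sum_{i=0}^b\binom mi\int_{B'}\pi^*\omega\cdot\Bigg(\prod_{j=1}^k\frac{1+a_j+rh_j}{1-a_j-rh_j}-1\Bigg)^{i}.
\]
Neither $B'$ nor the classes $\omega$, $a_j$, $h_j$ depend on $m$ or $r$. Each factor $r$ comes with a divisor class, and $\dim B'=b$. Hence the right-hand side is a polynomial of degree at most $b$ in each of $m$ and $r$. The monomial $m^br^b$ occurs only in the term $i=b$, with coefficient
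\[
\frac{4^b}{k!\,b!}\int_{\PP(V^\vee)^k}(h_1+\dots+h_k)^b=\frac{4^b}{k!\,((n-1)!)^k}.\qedhere
\]
\end{proof}

\appendix

\section{An example}\label{app:example}

Let $n=2$ and $r\ge k$. For dimension reasons $B=\Sigma_{k,k}=\Gr_k(S_k)=\PP(\Sym^kV)\simeq\PP^k$. If $\gamma$ is the hyperplane class, then $c(\Omega)=(1-\gamma)^{k+1}$ and $\omega=\frac12(2-\gamma)^{k+1}$.

Regard $\Sym^rV=S_r^\vee$ as a space of differential operators. For distinct points $[\ell_i]$, the annihilator of $\langle\ell_1^r,\dots,\ell_k^r\rangle$ is $v_1\cdots v_k\cdot\Sym^{r-k}V$, where $v_i$ spans $\ker\ell_i$. Hence $\cQ^\vee\simeq\cO(-1)^{\oplus(r-k+1)}$. For $m\ge2k$, formula \eqref{eq:main} gives
\[
\ged\big(X_{k,r}^{2,m}\big)=\frac12\int_{\PP^k}(2-\gamma)^{k+1}\left(\frac{1+\gamma}{1-\gamma}\right)^{t},\qquad t=m(r-k+1).
\]
This is $4t-2$ for $k=1$ and $8t^2-12t+3$ for $k=2$, in agreement with \cite[Appendix B]{Gra26}. For $k=r=2$ it is the polynomial of \cite[Theorem 6.5]{KLW24}.

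\end{document}
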